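\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,latexsym}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lmma}[dfn]{Lemma}
\newtheorem{ppsn}[dfn]{Proposition}
\newtheorem{crlre}[dfn]{Corollary}
\newtheorem{xmpl}[dfn]{Example}
\newtheorem{rmrk}[dfn]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}

\title[Cone-parameter L\'evy processes]{Cone-parameter L\'evy processes: examples with no c\`adl\`ag modification and a criterion for existence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over every convex cone of dimension at least three, we construct a L\'evy process in law, in the sense of Pedersen and Sato, which has no c\`adl\`ag modification. We also solve their existence problem: a convolution semigroup over a cone comes from a L\'evy process if and only if its Gaussian covariance is separable. In particular, all convolution semigroups on $\R^d$ over a given cone come from L\'evy processes only when $d=1$ or the cone is simplicial.
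\end{abstract}

\noindent {\bf AMS Classification No. :} {Primary 60G51; Secondary 60G17, 60G60, 60E07.}\\
{\textbf{Keywords :}} Cone-parameter L\'evy processes, Convolution semigroups, Additive cocycles, C\`adl\`ag paths.

\section{Introduction}

Two theorems underlie the theory of L\'evy processes. Every continuous convolution semigroup on $\R^d$ is the family of marginals of a process with stationary independent increments, and every such process has a c\`adl\`ag modification. Sato's book \cite{Sato} is the standard account. The study of multivariate subordination led Barndorff-Nielsen, Pedersen and Sato \cite{BPS} to replace the time axis by an orthant. Pedersen and Sato \cite{PS1,PS2} then replaced it by an arbitrary pointed closed convex cone $K$. This paper examines what becomes of the two theorems over a cone.

A \emph{$K$-parameter L\'evy process in law} has stationary independent increments along sequences that increase in the order of $K$. It is a \emph{$K$-parameter L\'evy process} if, in addition, its paths are right continuous with left limits along monotone sequences. The two notions are kept apart in \cite{PS2}, and we know of no result deciding whether they really differ. Multiparameter regularity theorems such as those of \cite{AF} and \cite{BP} do not apply. They concern processes built from independently scattered random measures, whereas here nothing is assumed about the joint law at incomparable times.

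\vspace{2.5mm}
\noindent
\textbf{Question 1:} Does every $K$-parameter L\'evy process in law have a modification which is a $K$-parameter L\'evy process?
\vspace{2.5mm}

The answer is negative for every cone of dimension at least three (Theorem \ref{irregular}). In our example, each marginal is the difference of two independent Poisson variables, and yet the paths oscillate by at least $1$ on every open set. Among processes with compound Poisson marginals, three is the least possible dimension (Prop. \ref{plane}). We do not decide the planar case for other marginals.

The idea behind the example comes from the work of Sarkar and Sundar \cite{SS} on CCR flows. They divide $\R^N$ by a lattice of rank $N-1$ and take the image $Q$ of the cone in the resulting cylinder. The boundary of $Q$ is compact, so the sets $Q\setminus(Q+s)$ have finite measure. Their indicator functions form an additive cocycle which is not pulled back from the half line. In \cite{SS}, this cocycle provides the units of a CCR flow.

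We use the same sets to count the points of a Poisson process on the cylinder. The result is a L\'evy process which jumps across corrugated surfaces. When a corrugated surface comes close to a flat one, the two enclose a periodic array of small pockets, and an increasing sequence can visit at most one of them. So the pockets can be removed from the rare samples in which they occur, and scattered independently over other samples, without changing any law along an increasing sequence. Doing this with finer and finer lattices makes the pockets dense. Flat surfaces alone enclose no bounded pockets, which is why the cylinder is needed.

Our second question is the main problem of \cite{PS2}. A convolution semigroup over $K$ is called \emph{generative} if it is the family of marginals of a $K$-parameter L\'evy process in law.

\vspace{2.5mm}
\noindent
\textbf{Question 2:} Which convolution semigroups over $K$ are generative?
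\vspace{2.5mm}

Pedersen and Sato proved that a semigroup on $\R^d$ is generative if $d=1$, if it has no Gaussian part, or if $K$ is isomorphic to an orthant. They also showed that there is no Brownian motion indexed by the cone of positive semidefinite matrices. To our knowledge, no necessary and sufficient condition has been found since. We prove that a semigroup is generative exactly when its Gaussian covariance has the form
\[
A_s=\sum_{j=1}^m\phi_j(s)B_j,
\]
where the $\phi_j$ are linear functionals which are non-negative on $K$ and the $B_j$ are positive semidefinite matrices. In that case, the process can be chosen c\`adl\`ag (Theorem \ref{criterion}). Combined with the theorem of Aubrun, Lami, Palazuelos and Pl\'avala \cite{ALPP}, this shows that every non-simplicial cone carries a non-generative semigroup on $\R^2$.

This criterion is reminiscent of the finding in \cite{SS} that their cocycles exist only when the quotient has a single unbounded direction. The proof does not use cylinders. It shows by averaging that, at large scales, the covariance of any Gaussian example is a mixture of one-directional ones.

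The paper is arranged as follows. Section 2 fixes the definitions. In Section 3, we build the Poisson process on the cylinder and describe the pockets. Section 4 answers Question 1, and Section 5 answers Question 2.

\section{Preliminaries}

Throughout, $K\subset\R^N$ is a closed convex cone with non-empty interior such that $K\cap -K=\{0\}$. We write $s\le t$ if $t-s\in K$. A \emph{chain} is a finite totally ordered set. The dual cone $K^*$ consists of the linear functionals that are non-negative on $K$. The cone $K$ is \emph{simplicial} if it is linearly isomorphic to $\R_+^N$.

Since $K^*$ has non-empty interior, we may choose linear coordinates so that $K\subset\R_+^N$, and we do so. Set $D:=K\cap\Q^N$ and fix $u\in D\cap Int(K)$.

\begin{dfn}[\cite{PS2}]
A family $\{X_s\}_{s\in K}$ of $\R^d$-valued random variables is a $K$-parameter L\'evy process in law if the following hold.
\begin{enumerate}
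\item[(L1)] $X_0=0$ almost surely.
\item[(L2)] If $s^1\le\cdots\le s^n$, the increments $X_{s^{j+1}}-X_{s^j}$ are independent.
\item[(L3)] If $s\le t$, the law of $X_t-X_s$ depends only on $t-s$.
\item[(L4)] The map $s\mapsto X_s$ is continuous in probability.
\end{enumerate}
It is a $K$-parameter L\'evy process if almost every path also has the following property.
\begin{enumerate}
\item[(L5)] If $s^n$ decreases and converges to $s$, then $X_{s^n}\to X_s$. If $s^n$ increases and converges to $s$, with $s^n\neq s$, then $X_{s^n}$ converges.
\end{enumerate}
\end{dfn}

We call paths satisfying (L5) \emph{c\`adl\`ag}.

A \emph{convolution semigroup over $K$} is a family $\{\mu_s\}_{s\in K}$ of probability measures on $\R^d$ such that $\mu_s*\mu_t=\mu_{s+t}$ and, for each $s$, $\mu_{rs}\to\delta_0$ as $r\downarrow0$. Each $\mu_s$ is infinitely divisible. Write its characteristic function as $e^{\Psi_s}$, where
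\[
\Psi_s(z)=-\tfrac12\langle z|A_sz\rangle+i\langle\gamma_s|z\rangle+\int\big(e^{i\langle z|x\rangle}-1-i\langle z|x\rangle1_{\{|x|\le1\}}\big)\,\nu_s(dx).
\]
We call $s\mapsto A_s$ the \emph{Gaussian covariance} of the semigroup.

\begin{rmrk}\label{basic}
The following facts will be used freely.
\begin{enumerate}
\item[(1)] There is $c_0>0$ such that $x+c_0|x|u\in K$ for every $x\in\R^N$. Hence, for $s,t\in K$ and $r\ge c_0|s-t|$, the point $s+ru$ dominates both $s$ and $t$.
\item[(2)] By the uniqueness of the L\'evy--Khintchine representation, $A_s$, $\gamma_s$ and $\nu_s$ are additive and positively homogeneous in $s$. Thus $A_s$, $\gamma_s$ and $\nu_s(B)$, for a Borel set $B$ bounded away from $0$, extend to linear functions of $s\in\R^N$. See also \cite{PS1}.
\item[(3)] Suppose that $X_t-X_s$ has law $\mu_{t-s}$ whenever $s\le t$. By (2), $\mu_s\to\delta_0$ as $s\to0$ in $K$. By (1), (L4) is then automatic.
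\end{enumerate}
\end{rmrk}

\section{A Poisson process on the cylinder}

In this section, $\R^3$ is ordered by $\R_+^3$, and $\phi(x):=x_1+x_2+x_3$. Following Section 6 of \cite{SS}, let
\[
\Lambda:=\{n\in\Z^3:\phi(n)=0\},\qquad G:=\R^3/\Lambda,\qquad Q:=\Lambda+\R_+^3.
\]
The group $G$ is the cylinder $\R\times\mathbb{T}^2$, and $Q/\Lambda$ is the image of the orthant in it. Note that
\[
Q=\{x\in\R^3:\lfloor x_1\rfloor+\lfloor x_2\rfloor+\lfloor x_3\rfloor\ge0\}.
\]
We identify $G$ with the fundamental domain $[0,1)^2\times\R$ and write $|\cdot|$ for Lebesgue measure. For $b\in G$ and $c\in\R$, set
\[
U_b:=b+Q,\qquad H_c:=\{x\in\R^3:\phi(x)\ge c\}.
\]
Both are \emph{upper sets}, i.e. they are invariant under translation by $\R_+^3$.

The set in the next lemma is a reflected translate of the image of $Q\setminus(Q+y-x)$ in $G$. That its measure is finite is a case of the results of \cite{SS}. We need the exact value.

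\begin{lmma}\label{cocycle}
If $x\le y$, then $|\{b\in G: x\notin U_b,\ y\in U_b\}|=\phi(y-x)$.
\end{lmma}
\textit{Proof.} We have $x\in U_b$ if and only if
\[
b_3\le x_3+\lfloor x_1-b_1\rfloor+\lfloor x_2-b_2\rfloor .
\]
Since $\int_0^1\lfloor r-b\rfloor\,db=r-1$, the right hand side has average $\phi(x)-2$ over $(b_1,b_2)\in[0,1)^2$. Subtract this from the corresponding quantity for $y$. \hfill $\Box$

Fix $0<\lambda\le1$. Let $\Pi^+$ and $\Pi^-$ be independent Poisson point processes on $G$ and on $\R$, each with intensity $\lambda$ times Lebesgue measure. For $x\in\R_+^3$, define
\begin{equation}\label{Zzero}
Z^0_x:=\sum_{b\in\Pi^+}\big(1_{U_b}(x)-1_{U_b}(0)\big)-\sum_{c\in\Pi^-}\big(1_{H_c}(x)-1_{H_c}(0)\big).
\end{equation}
Building a random field by counting Poisson points in a family of sets is a standard device. Its Gaussian version goes back to Chentsov \cite{Chentsov}.

Let $Sk(r)$ denote the law of the difference of two independent Poisson variables of mean $r$. It gives mass at most $2r$ to $\Z\setminus\{0\}$.

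\begin{ppsn}\label{base}
The process $Z^0$ is an $\R_+^3$-parameter L\'evy process in law. For $x\le y$, the increment $Z^0_y-Z^0_x$ has law $Sk(\lambda\phi(y-x))$.
\end{ppsn}
\textit{Proof.} The increment is the number of points of $\Pi^+$ in the set of Lemma \ref{cocycle}, minus the number of points of $\Pi^-$ in $(\phi(x),\phi(y)]$. For the successive steps of a chain, these sets are disjoint. \hfill $\Box$

We now locate the pockets. For $m\in\Z^3$ and $k\in\Z$, let
\[
C_m:=m+[0,1)^3,\qquad L_k:=\bigcup_{\phi(m)=k}C_m .
\]
The \emph{layers} $L_k$ partition $\R^3$. Mark two points of $C_m$, namely
\[
p_m:=m+(\tfrac15,\tfrac15,\tfrac15),\qquad q_m:=m+(\tfrac12,\tfrac12,\tfrac12).
\]
Define the \emph{windows}
\[
W_k^+:=[0,\tfrac15)^2\times[k,k+\tfrac15)\subset G,\qquad W_k^-:=[k+\tfrac45,k+1)\subset\R .
\]
The windows belonging to different $k$ are disjoint.

\begin{lmma}\label{pockets}
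Let $k\in\Z$, $b\in W_k^+$ and $c\in W_k^-$.
\begin{enumerate}
\item[(1)] A chain meets at most one cube of the layer $L_k$.
\item[(2)] A chain cannot meet both $U_b\setminus H_c$ and $H_c\setminus U_b$.
\item[(3)] The set $U_b\setminus H_c$ is contained in $L_k$.
\item[(4)] If $\phi(m)=k$, then $p_m\in U_b\setminus H_c$ and $q_m\notin U_b\setminus H_c$.
\end{enumerate}
\end{lmma}
\textit{Proof.} Suppose $x\in C_m$, $y\in C_{m'}$ and $x\le y$. Then $m\le m'$. If also $\phi(m)=\phi(m')$, then $m=m'$. This proves (1).

Let $x\in U_b\setminus H_c$ and $y\in H_c\setminus U_b$. If $x\le y$, then $y\in U_b$, and if $y\le x$, then $x\in H_c$. Both are impossible. This proves (2).

Put $b':=b-(0,0,k)\in[0,\frac15)^3$. Then
\[
U_b=\bigcup_{m\in\Z^3,\ \phi(m)=k}(m+b'+\R_+^3).
\]
If $x\in U_b\setminus H_c$, there is such an $m$ with $x\ge m$, and $\phi(x-m)<c-k<1$. Hence $x\in C_m$, which proves (3). Finally, $p_m\ge m+b'$ and $\phi(p_m)=k+\frac35<c<k+\frac32=\phi(q_m)$. This gives (4). \hfill $\Box$

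\section{Is there a c\`adl\`ag modification?}

Keep the notation of Section 3. We first move the pockets from one sample to another. For $k\in\Z$, let
\[
F_k:=\sum_{b\in\Pi^+\cap W_k^+}1_{U_b}-\sum_{c\in\Pi^-\cap W_k^-}1_{H_c}.
\]
Let $E_k^0$ be the event that both windows $W_k^\pm$ are empty. Let $E_k^1$ be the event that each contains exactly one point. With
\[
a:=\lambda(|W_k^+|+|W_k^-|)\le\lambda,\qquad \rho:=\lambda^2|W_k^+||W_k^-|=\frac{\lambda^2}{625},
\]
we have $\Prob(E_k^0)=e^{-a}$ and $\Prob(E_k^1)=\rho e^{-a}$. Given $E_k^1$, the two points are independent and uniformly distributed in their windows.

Take random variables $\beta_m,b_m,c_m$, for $m\in\Z^3$, which are independent of each other and of $\Pi^\pm$. Here $\beta_m$ equals $1$ with probability $\rho$ and $0$ otherwise, $b_m$ is uniform on $W^+_{\phi(m)}$, and $c_m$ is uniform on $W^-_{\phi(m)}$. Define
\[
\widetilde F_k:=
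\begin{cases}
\displaystyle\sum_{\phi(m)=k}\beta_m1_{C_m\cap(U_{b_m}\setminus H_{c_m})}&\text{on }E_k^0,\\[3mm]
-1_{H_c\setminus U_b}&\text{on }E_k^1,\text{ where $b,c$ are the two points},\\[1mm]
F_k&\text{otherwise}.
\end{cases}
\]
On $E_k^1$, we have $\widetilde F_k-F_k=-1_{U_b\setminus H_c}$. Thus, by Lemma \ref{pockets}(3), $\widetilde F_k-F_k$ always vanishes outside $L_k$. We can therefore set
\[
\Delta:=\sum_{k\in\Z}(\widetilde F_k-F_k),\qquad Z_x:=Z^0_x+\Delta(x)-\Delta(0)\quad(x\in\R_+^3).
\]

\begin{ppsn}\label{surgery}
For every chain $\Sigma\subset\R_+^3$, the vectors $(Z_x)_{x\in\Sigma}$ and $(Z^0_x)_{x\in\Sigma}$ have the same law. Consequently, Prop. \ref{base} holds for $Z$ as well.
\end{ppsn}
\textit{Proof.} We may assume that $0\in\Sigma$. Let $R_x$ be the contribution to Eq. \ref{Zzero} of the points outside all the windows. Then
\[
Z^0_x=R_x+\sum_k\big(F_k(x)-F_k(0)\big),\qquad Z_x=R_x+\sum_k\big(\widetilde F_k(x)-\widetilde F_k(0)\big).
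\]
Almost surely, only finitely many terms are non-zero on $\Sigma$. The field $R$ and the pairs $(F_k,\widetilde F_k)$, $k\in\Z$, are independent. So it is enough to show that $F_k|_\Sigma$ and $\widetilde F_k|_\Sigma$ have the same law for each $k$.

Let $(b,c)$ be uniform on $W_k^+\times W_k^-$, and set
\[
f:=1_{U_b\setminus H_c}|_\Sigma,\qquad g:=1_{H_c\setminus U_b}|_\Sigma.
\]
Let $\Theta:\Z^\Sigma\to\R$ be bounded. Then
\begin{equation}\label{before}
\E\big[\Theta(F_k|_\Sigma);\,E_k^0\cup E_k^1\big]=e^{-a}\big(\Theta(0)+\rho\,\E\,\Theta(f-g)\big).
\end{equation}

We claim that, given $E_k^0$, the vector $\widetilde F_k|_\Sigma$ is $0$ with probability $1-\rho$ and is a copy of $f$ with probability $\rho$. If $\Sigma$ misses $L_k$, this holds because both $\widetilde F_k|_\Sigma$ and $f$ vanish. Otherwise $\Sigma$ meets exactly one cube $C_m$ of $L_k$, by Lemma \ref{pockets}(1). By Lemma \ref{pockets}(3), on $E_k^0$ we then have $\widetilde F_k|_\Sigma=\beta_m1_{U_{b_m}\setminus H_{c_m}}|_\Sigma$. This proves the claim. Hence
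\begin{equation}\label{after}
\E\big[\Theta(\widetilde F_k|_\Sigma);\,E_k^0\cup E_k^1\big]=e^{-a}\big((1-\rho)\Theta(0)+\rho\,\E\,\Theta(f)+\rho\,\E\,\Theta(-g)\big).
\end{equation}

By Lemma \ref{pockets}(2), at least one of $f$ and $g$ is zero. Therefore
\[
\Theta(f)+\Theta(-g)=\Theta(0)+\Theta(f-g).
\]
So Eq. \ref{before} and Eq. \ref{after} agree. Outside $E_k^0\cup E_k^1$, we have $\widetilde F_k=F_k$. This completes the proof. \hfill $\Box$

\begin{thm}\label{irregular}
Suppose $N\ge3$. There is an integer valued $K$-parameter L\'evy process in law $X$ with the following properties.
\begin{enumerate}
\item[(1)] For $s\in K$, the law of $X_s$ is $Sk(s_1+s_2+s_3)$.
\item[(2)] Almost surely, $X$ is non-constant on $D\cap O$ for every non-empty open set $O\subset Int(K)$.
\item[(3)] For every modification of $X$, almost every path violates both parts of (L5).
\end{enumerate}
In particular, no modification of $X$ is a $K$-parameter L\'evy process.
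\end{thm}
\textit{Proof.} First let $K=\R_+^3$. For $n\ge1$, put
\[
\delta_n:=8^{-n},\qquad\lambda_n:=2^{-n}\delta_n.
\]
Let $Z^{(n)}$ be independent processes, where $Z^{(n)}$ is a copy of $Z$ with $\lambda=\lambda_n$. Define
\[
X_x:=\sum_{n\ge1}Z^{(n)}_{x/\delta_n}.
\]
By Prop. \ref{surgery}, for $x\le y$ the increment of the $n$th term has law $Sk(2^{-n}\phi(y-x))$. By the Borel--Cantelli lemma, for each $x$ the sum almost surely has only finitely many non-zero terms. We set $X_x:=0$ on the exceptional event. Each term has independent increments along chains, and the terms are independent. Thus $X$ is a L\'evy process in law satisfying (1).

To prove (2), it suffices to treat one open box $O\subset\R_+^3$ at a time, since countably many boxes form a base. Let
\[
I_n:=\{m\in\Z^3:\delta_nC_m\subset O\}.
\]
There is $\kappa>0$ such that $I_n$ has at least $\kappa\delta_n^{-3}$ elements for all large $n$. Fix such an $n$. In this paragraph and the next, the symbols $\beta_m$, $E_k^0$, $Z^0$ and $\Delta$ refer to the construction of $Z^{(n)}$. The probability that $\beta_m=0$ for every $m\in I_n$ is at most
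\[
\exp\big(-\kappa\delta_n^{-3}\lambda_n^2/625\big)=\exp\big(-\kappa2^n/625\big).
\]

Condition on the variables $\beta_m$, and suppose that $\beta_m=1$ for some $m\in I_n$. Take the first such $m$ in a fixed enumeration, and let $k:=\phi(m)$. The conditioning affects neither the Poisson processes nor the other $Z^{(j)}$. Note that $p_m\le q_m$ and $\phi(q_m-p_m)<1$. Consider the following events.
\begin{enumerate}
\item[(a)] $E_k^0$ fails. This has probability at most $\lambda_n$.
\item[(b)] $Z^0_{p_m}\ne Z^0_{q_m}$. This has probability at most $2\lambda_n$.
\item[(c)] For some $j\ne n$, the $j$th term of $X$ takes different values at $\delta_np_m$ and $\delta_nq_m$. This has probability at most $\sum_j2\cdot2^{-j}\delta_n=2\delta_n$.
\end{enumerate}
Suppose that none of them occurs. By Lemma \ref{pockets}(4), we have $\Delta(p_m)=1$ and $\Delta(q_m)=0$. Hence
\[
X_{\delta_np_m}-X_{\delta_nq_m}=1 .
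\]
Both points belong to $D\cap O$. So the probability that $X$ is constant on $D\cap O$ is at most $\exp(-\kappa2^n/625)+3\lambda_n+2\delta_n$. Letting $n\to\infty$ proves (2).

For a general cone, recall that $K\subset\R_+^N$, and compose the process just constructed with $s\mapsto(s_1,s_2,s_3)$. This map is linear and order preserving, so the result is a $K$-parameter L\'evy process in law satisfying (1). Every non-empty open subset of $Int(K)$ contains a product of open boxes $O'\times O''\subset\R^3\times\R^{N-3}$. Fixing a rational point of $O''$ and using $O'$ as above gives (2).

Finally, a modification agrees with $X$ on the countable set $D$ almost surely. Fix a path for which this agreement and (2) hold. Start from any $s^1\in D\cap Int(K)$. By (2), we can choose inductively
\[
s^{j+1}\in D\cap(s^j+Int(K))\quad\text{with}\quad|s^{j+1}-s^j|<2^{-j}\quad\text{and}\quad X_{s^{j+1}}\ne X_{s^j}.
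\]
The sequence $(s^j)$ is strictly increasing and converges in $K$. The integers $X_{s^j}$ do not converge. Using $Int(K)\cap(s^j-Int(K))$ in place of $s^j+Int(K)$ gives a decreasing sequence with the same property. This proves (3). \hfill $\Box$

In dimension $N$, the factor $\delta_n^{-3}\lambda_n^2$ in this proof becomes $4^{-n}\delta_n^{2-N}$, which can be made large only if $N\geq3$. The next proposition shows that this is not a defect of the method.

\begin{ppsn}\label{plane}
Suppose $N=2$. Every $K$-parameter L\'evy process in law with compound Poisson marginals has a modification which is a $K$-parameter L\'evy process.
\end{ppsn}
\textit{Proof.} We may assume that $K=\R_+^2$. The total mass of $\nu_s$ is finite and linear in $s$. So there is a constant $C$ such that $\Prob(X_t\ne X_s)\le C|t-s|$ for $s\le t$.

Fix a positive integer $R$ and consider the grid $2^{-n}\Z^2\cap[0,R]^2$. Call an edge \emph{active} if $X$ takes different values at its ends. For an increasing lattice path $\gamma$ from $(0,0)$ to $(R,R)$, let $J(\gamma)$ be its number of active edges. Let $\gamma_0$ be the path through $(R,0)$. Then $\E J(\gamma_0)\le2CR$.

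Every $\gamma$ is obtained from $\gamma_0$ by a sequence of flips across distinct squares. A flip replaces the bottom and right edges of a square by its left and top edges. If exactly one of the new edges is active, then so is at least one of the old ones. Thus a flip can increase $J$ only if both new edges are active, and then by at most $2$. Let $M_n$ be the number of squares whose left and top edges are both active. By (L2),
\[
\E M_n\le R^24^n(C2^{-n})^2=C^2R^2 .
\]

Let $J_n$ be the largest number of changes of value of $X$ along a chain in the grid. We have shown that $J_n\le J(\gamma_0)+2M_n$. Since $J_n$ increases with $n$ and has bounded expectation, $\sup_nJ_n<\infty$ almost surely. Fix a path for which this holds for every $R$.

For each $s\in K$, there is $\varepsilon>0$ such that $X$ is constant on the dyadic points of $s+(0,\varepsilon)^2$. Otherwise we could choose a decreasing dyadic sequence in $s+(0,1)^2$ along which $X$ changes at every step. Let $X'_s$ be this constant. By (L4), $X'$ is a modification of $X$. It is constant on $s+[0,\varepsilon)^2$, which gives the first part of (L5).

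Given a chain in $[0,R-1]^2$, replace each coordinate $r$ of each of its points by $2^{-n}(\lfloor2^nr\rfloor+1)$. This map preserves the order. For large $n$, the values of $X$ at the new points equal those of $X'$ at the old ones. So $X'$ changes at most $\sup_nJ_n$ times along any chain in $[0,R-1]^2$. This gives the second part of (L5). \hfill $\Box$

\section{Generative semigroups}

Let $S_d^+$ be the cone of real positive semidefinite $d\times d$ matrices.

\begin{dfn}
A linear map $A$ from $\R^N$ to the symmetric $d\times d$ matrices is called $K$-separable if there are $\phi_1,\dots,\phi_m\in K^*$ and $B_1,\dots,B_m\in S_d^+$ such that $A_s=\sum_j\phi_j(s)B_j$ for all $s$.
\end{dfn}

The maps $s\mapsto\phi(s)B$, with $\phi\in K^*$ of norm one and $B\in S_d^+$ of trace one, form a compact set. Its convex hull is compact by Carath\'eodory's theorem. Hence the integral of such maps against a finite positive measure is $K$-separable.

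\begin{thm}\label{criterion}
For a convolution semigroup $\{\mu_s\}_{s\in K}$ on $\R^d$, the following are equivalent.
\begin{enumerate}
\item[(1)] It is the family of marginals of a $K$-parameter L\'evy process in law.
\item[(2)] Its Gaussian covariance is $K$-separable.
\item[(3)] It is the family of marginals of a $K$-parameter L\'evy process.
\end{enumerate}
\end{thm}

The implication $(3)\implies(1)$ is trivial. We prove the other two implications separately. The first proof averages a negative definite kernel by an invariant mean, a device used in \cite{AMM}.

\vspace{2mm}
\noindent\textit{Proof of $(1)\implies(2)$.} Let $X$ be a process as in (1).

\textbf{Step 1: Removing the jumps.} For $s\le t$, the variable $\varepsilon^{-1/2}(X_{\varepsilon t}-X_{\varepsilon s})$ has characteristic function $\exp(\varepsilon\Psi_{t-s}(z/\sqrt\varepsilon))$. By dominated convergence, this tends to $\exp(-\frac12\langle z|A_{t-s}z\rangle)$ as $\varepsilon\to0$. In particular, the laws of $(\varepsilon^{-1/2}X_{\varepsilon s})_{s\in D}$ on $(\R^d)^D$ are tight along $\varepsilon=1/n$. Let $(Y_s)_{s\in D}$ be a subsequential limit in law. For $s\le t$ in $D$, the increment $Y_t-Y_s$ is centred Gaussian with covariance $A_{t-s}$.

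For $v\in\R^d$ and $s,t\in D$, set
\[
\Gamma_v(s,t):=\E\langle v|Y_s-Y_t\rangle^2 .
\]
This is a quadratic form in $v$, and it equals $\langle v|A_{t-s}v\rangle$ if $s\le t$. As a kernel in $(s,t)$ it is conditionally negative definite, being a squared Hilbert space distance. Compare $s$ and $t$ with a common upper bound $s+ru$, where $r$ is rational and $c_0|s-t|\le r\le2c_0|s-t|$. This gives a constant $C$ such that
\[
\Gamma_v(s,t)\le C|v|^2|s-t|\qquad(s,t\in D).
\]

\textbf{Step 2: Averaging.} Commutative semigroups have invariant means. Let $\mathfrak m$ be one on $(D,+)$, and let $\mathfrak m'$ be one on the multiplicative group of positive rationals. Every $x\in\Q^N$ can be written as $p-q$ with $p,q\in D$. Define
\[
g_v(x):=\mathfrak m\big(s\mapsto\Gamma_v(s+p,s+q)\big),\qquad h_v(x):=\mathfrak m'\big(r\mapsto r^{-1}g_v(rx)\big).
\]
The functions being averaged are bounded by $C|v|^2|x|$. By invariance, $g_v(x)$ does not depend on the choice of $p$ and $q$. Any finite subset of $\Q^N$ has a translate in $D$, so $g_v$ is conditionally negative definite on $\Q^N$. Hence so is $h_v$.

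The function $h_v$ is even, satisfies $0\le h_v(x)\le C|v|^2|x|$, and satisfies $h_v(rx)=rh_v(x)$ for rational $r>0$. The square root of such a conditionally negative definite function is subadditive. So $\sqrt{h_v}$ is uniformly continuous, and $h_v$ extends continuously to $\R^N$. The extension is even, conditionally negative definite and positively homogeneous of degree one. It is a quadratic form in $v$, and
\begin{equation}\label{oncone}
h_v(s)=\langle v|A_sv\rangle\qquad(s\in K).
\end{equation}

\textbf{Step 3: The spectral measure.} By Schoenberg's theorem, $e^{-h_v}$ is a characteristic function. By homogeneity, it is that of a symmetric $1$-stable law on $\R^N$. Such a law has a unique symmetric spectral measure (Theorem 2.4.3 of \cite{ST}). That is, there is a unique finite symmetric measure $m_v$ on the unit sphere $S^{N-1}$ such that
\[
h_v(x)=\int|\langle k|x\rangle|\,m_v(dk).
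\]
By taking differences, the uniqueness extends to symmetric signed measures.

Let $e_1,\dots,e_d$ be the standard basis of $\R^d$, and put
\[
M_{ij}:=\tfrac14(m_{e_i+e_j}-m_{e_i-e_j}).
\]
Since $h_v$ is quadratic in $v$, uniqueness gives $m_v=\sum_{i,j}v_iv_jM_{ij}$. Thus $M=(M_{ij})$ is an $S_d^+$-valued measure. Let $m:=\tr M$. Then $M(dk)=B(k)\,m(dk)$, where $B(k)\in S_d^+$ has trace one.

By Eq. \ref{oncone}, the function $\sum_ih_{e_i}$ is additive on $K$. So, for $s,t\in K$,
\[
\int\big(|\langle k|s\rangle|+|\langle k|t\rangle|-|\langle k|s+t\rangle|\big)\,m(dk)=0 .
\]
The integrand is continuous and non-negative. Hence every $k$ in the support of $m$ satisfies $\langle k|s\rangle\langle k|t\rangle\ge0$ for all $s,t\in K$. In other words, $k\in K^*\cup-K^*$. Now $K^*\cap-K^*=\{0\}$ and $M$ is symmetric. So Eq. \ref{oncone} becomes
\[
A_s=2\int_{K^*\cap S^{N-1}}\langle k|s\rangle B(k)\,m(dk)\qquad(s\in K).
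\]
Therefore $A$ is $K$-separable. \hfill $\Box$

\vspace{2mm}
For the remaining implication, the existence in law of the jump part is due to Pedersen and Sato \cite{PS2}. What has to be added is path regularity. We use the following standard consequence of Dudley's entropy bound (Corollary 2.2.8 and Theorem 2.6.4 of \cite{VW}). Let $\mathcal C$ be a family of subsets of $\{1,\dots,n\}$ of Vapnik--Chervonenkis dimension at most $V$. Let $a_j$ be real numbers, and let $\sigma_j$ be independent uniform signs. Then
\begin{equation}\label{Dudley}
\E\max_{I\in\mathcal C}\Big|\sum_{j\in I}\sigma_ja_j\Big|\le C_V\Big(\sum_ja_j^2\Big)^{1/2},
\end{equation}
where $C_V$ depends only on $V$.

\vspace{2mm}
\noindent\textit{Proof of $(2)\implies(3)$.} Write $A_s=\sum_j\phi_j(s)B_j$. Let $W^j$ be independent standard Brownian motions in $\R^d$. Then
\[
\gamma_s+\sum_jB_j^{1/2}W^j_{\phi_j(s)}
\]
is a $K$-parameter L\'evy process with continuous paths and triplet $(A_s,0,\gamma_s)$. It remains to construct a $K$-parameter L\'evy process with triplet $(0,\nu_s,0)$ and to add an independent copy of it.

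Let $\nu:=\nu_u$. By Remark \ref{basic}, $\nu_s\le c_0|s|\nu$ for $s\in K$. Choose a basis of $\R^N$ inside $K$. For $x\in\R^d$, let $\psi_x$ be the linear functional whose value at each basis vector $s$ is $\frac{d\nu_s}{d\nu}(x)$. By linearity,
\[
\nu_s(dx)=\psi_x(s)\,\nu(dx)\qquad(s\in K).
\]
Since $D$ is countable and dense in $K$, we may change $\psi_x$ on a null set of $x$ so that $0\le\psi_x(s)\le c_0|s|$ for all $x$ and all $s\in K$.

Let $\Pi$ be a Poisson point process on $\R^d\times(0,\infty)$ with intensity $\nu(dx)\,dr$. For $0<\varepsilon\le1$, put
\[
J^\varepsilon_s:=\sum_{(x,r)\in\Pi,\ |x|>\varepsilon}x\,1_{\{r\le\psi_x(s)\}}-\int_{\varepsilon<|x|\le1}x\,\psi_x(s)\,\nu(dx).
\]
The increments along a chain involve disjoint parts of $\Pi$. So $J^\varepsilon$ is a L\'evy process in law with triplet $(0,\nu_s|_{\{|x|>\varepsilon\}},0)$. On a bounded set, its path is a linear function plus a finite linear combination of indicators of closed upper sets. Hence it satisfies (L5).

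Fix $R>0$ and $\varepsilon'<\varepsilon$, and let $\xi:=J^{\varepsilon'}-J^\varepsilon$. By right continuity, suprema over $\{s\in K:|s|<R\}$ may be taken over $D$. If $\xi'$ is an independent copy of $\xi$, then on this set $\xi-\xi'$ has the law of
\[
s\mapsto\sum_j\sigma_jx_j1_{\{r_j\le\psi_{x_j}(s)\}}.
\]
Here $(x_j,r_j)$ are the points of a Poisson process with intensity $2\nu(dx)\,dr$ on $\{\varepsilon'<|x|\le\varepsilon\}\times(0,c_0R]$, and the $\sigma_j$ are independent signs. The index sets $\{j:\psi_{x_j}(s)-r_j\ge0\}$ are the non-negativity sets of functions of $j$ which lie in a vector space of dimension at most $N+1$. So they form a family of Vapnik--Chervonenkis dimension at most $N+1$.

Since $\xi$ is centred, Jensen's inequality and Eq. \ref{Dudley}, applied conditionally to each coordinate, give
\[
\E\sup_{|s|<R}|\xi_s|\le\E\sup_{|s|<R}|\xi_s-\xi'_s|\le d\,C_{N+1}\Big(2c_0R\int_{|x|\le\varepsilon}|x|^2\,\nu(dx)\Big)^{1/2}.
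\]
Choose $\varepsilon_n\downarrow0$ so fast that the right hand sides are summable. Then, almost surely, $J^{\varepsilon_n}$ converges uniformly on bounded sets. The limit satisfies (L1)--(L5) and has triplet $(0,\nu_s,0)$. \hfill $\Box$

\vspace{2mm}
The three sufficient conditions of \cite{PS2} are cases in which separability is automatic. The following corollary shows that the two which concern $K$ and $d$ cannot be weakened.

\begin{crlre}
Every convolution semigroup over $K$ on $\R^d$ is generative if and only if $d=1$ or $K$ is simplicial.
\end{crlre}
\textit{Proof.} The Gaussian covariances of convolution semigroups are exactly the linear maps sending $K$ into $S_d^+$. These form the maximal tensor product of the cones $K^*$ and $S_d^+$. The $K$-separable maps form the minimal tensor product.

The main theorem of \cite{ALPP} states that, for two pointed closed convex cones with non-empty interior in finite dimensional spaces, the minimal and maximal tensor products coincide if and only if one of the cones is simplicial. The cone $K^*$ is simplicial exactly when $K$ is, and $S_d^+$ is simplicial exactly when $d=1$. Now apply Theorem \ref{criterion}. \hfill $\Box$

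\begin{xmpl}
\rm
\begin{enumerate}
\item[(1)] The obstruction already occurs for a polyhedral cone. Let
\[
K:=\{(t,x,y):|x|+|y|\le t\},\qquad A_{(t,x,y)}:=\begin{bmatrix}t+x&y\\ y&t-x\end{bmatrix}.
\]
The four extreme rays of $K$ are sent to matrices of rank one with four different ranges. Any three of these rays span $\R^3$, so a non-zero $\phi\in K^*$ is positive on at least two of them. If $B\in S_2^+$ and $\phi(s)B\le A_s$ on $K$, the range of $B$ lies in two different lines. Hence $B=0$. Thus no semigroup with this covariance is generative.

\item[(2)] Let $K:=S_d^+$ with $d\ge2$, and let $A_s:=s+c\tr(s)I$ with $c\ge0$. A semigroup with this covariance is generative if and only if $c\ge\frac12$. The case $c=0$ contains the non-existence of Brownian motion proved in \cite{PS2}.

To see this, let $\theta$ be uniform on the unit sphere of $\R^d$. Then
\[
\E\big[\langle\theta|s\theta\rangle\,\theta\theta^T\big]=\frac{2s+\tr(s)I}{d(d+2)},
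\]
so $A$ is $K$-separable for $c\ge\frac12$. Conversely, suppose that $A_s=\sum_j\tr(C_js)B_j$ with $B_j,C_j\in S_d^+$. Taking the trace of $A$ as an operator on the symmetric matrices gives
\[
\tfrac12d(d+1)+cd=\sum_j\tr(C_jB_j)\le\sum_j\tr(C_j)\tr(B_j)=\tr(A_I)=d+cd^2 .
\]
Hence $c\ge\frac12$.
\end{enumerate}
\end{xmpl}

\begin{rmrk}
\rm By Theorem \ref{criterion}, every generative semigroup has a c\`adl\`ag realisation. By Theorem \ref{irregular}, another realisation of the same semigroup may have no c\`adl\`ag modification. So, in dimension three and higher, path regularity is not determined by the marginals.

One case of Question 1 is left open. Does Prop. \ref{plane} hold without the assumption that the marginals are compound Poisson?
\end{rmrk}

\end{document}
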